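\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\lk}{lk}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{An irreducible projective plane from two anticommuting involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hughes, Kim, Miller, and Nahm that the
Kinoshita conjecture is false. We color a sum of four torus knots by matrices
over $\F_3$ in such a way that two slides of summands turn the colored knot end
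for end. The trace of this motion caps off to an irreducible projective plane in
$S^4$. The same coloring shows that all connected sums of copies of this
projective plane and its mirror image are irreducible.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The purpose of this paper is to give an elementary proof of the following
theorem.

\begin{thm}[{Hughes--Kim--Miller--Nahm \cite[Theorem 1.1]{HKMN}}]\label{thm:main}
There is a smooth projective plane $R\subset S^4$ that is not, even
topologically, a connected sum of a $2$-knot and an unknotted projective plane.
\end{thm}

Call a closed connected surface $F\subset S^4$ \emph{reducible} if the pair
$(S^4,F)$ is homeomorphic to a connected sum in which one summand is an
unknotted surface other than the sphere, and \emph{irreducible} otherwise. The
Kinoshita conjecture \cite[Problem 4.37]{K3} predicted that no projective plane
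is irreducible. Since its disproof in \cite{HKMN}, Bohm--Montague \cite{BM} have
placed the counterexample in an infinite exotic family.

As in \cite{HKMN}, irreducibility is detected by the \emph{peripheral subgroup},
the image of $\pi_1(\partial N(F))$ in $\pi_1(S^4\setminus F)$. This obstruction
can be found in Katanaga--Saeki \cite[Remark 3.7]{KS}. Our argument also
recovers the other two results of \cite{HKMN}.

\begin{cor}[{cf.\ \cite[Corollary 1.4]{HKMN}}]\label{cor:peripheral}
The peripheral subgroup of the projective plane $R$ constructed below is
$(\Z/2)^2$.
\end{cor}

\begin{thm}\label{thm:sums}
For each $n\geq1$ and each $e\in\{-2n,-2n+4,\dots,2n\}$ there is an irreducible
smooth embedding of $\#_n\mathbb{RP}^2$ in $S^4$ with normal Euler number $e$.
\end{thm}

The case $n=2$, $e=\pm4$ is \cite[Theorem 1.3]{HKMN}. The Whitney--Massey
theorem \cite{Massey} says that no other value of $e$ occurs for an embedding of
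$\#_n\mathbb{RP}^2$.

\subsection*{A history of the ingredients}

Price--Roseman \cite{PR} obtained projective planes by spinning a knot along a
motion that reverses it. Kamada \cite{Kamada} proved that for torus knots and
hyperbolic knots the result is always reducible. The discovery of \cite{HKMN} is
that one can succeed by braiding the summands of $\#_4T_{3,4}$. We take this
idea from them, together with the choice of $T_{3,4}$, whose longitude survives
when the square of its meridian is killed.

The proof in \cite{HKMN}, which is the only earlier one we know, builds the
surface by a generalized knot surgery and then identifies the ambient manifold
with $S^4$. It bounds the peripheral subgroup from below by computing the action
of a braid on a free group and on a system of paths, running a computer
calculation for $T_{3,4}$, and combining the results in an amalgamated product.

We avoid all of these steps by choosing a representation first and the motion
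afterwards. Two points are new. A tensor product gives colorings of $T_{3,4}$
indexed by involutions (Lemma~\ref{lem:Ks}), and for two anticommuting
involutions the required motion is a one-line identity (Lemma~\ref{lem:L}). The
formalism of colored knots is standard: see Eisermann \cite{Eisermann} for
longitudes of colorings, and Moskovich \cite[Lemma 4]{Moskovich} for the sliding
argument in the case of Fox colorings. Besides the Seifert--van Kampen theorem
and the Wirtinger presentation, the proof of Theorem~\ref{thm:main} uses only
the textbook presentation of a torus knot group and the fact that unknotted
surfaces have cyclic groups.

\subsection*{Conventions}\leavevmode
\begin{enumerate}
\item Arcs, surfaces, and isotopies are smooth, and $N(F)$ is a closed tubular
neighborhood of $F$. The decomposition in the definition of reducibility need
not be smooth.
\item We identify $\partial B^3=S^2$ with $\mathbb{C}\cup\{\infty\}$, with
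$\infty$ at the top. The rotation of $B^3$ about the vertical axis that acts on
$S^2$ by $z\mapsto e^{i\theta}z$ is denoted $r_\theta$, and $r:=r_\pi$.
\item In a product of paths, the leftmost is traversed first.
\end{enumerate}

\subsection*{Organization}
Section~\ref{sec:construction} describes the colored knot, its motion, and the
surface $R$. Section~\ref{sec:proofs} proves the three statements above.

\section{The construction}\label{sec:construction}

Let $I$ be the $2\times2$ identity matrix over $\F_3$, and set
\[
M:=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
G:=\GL(\F_3^2\otimes\F_3^2),\qquad m:=M\otimes I\in G.
\]
We write $\one$ for the identity of $G$. Then $m^2=\one$, the element $-\one$ is
central, and the four elements $\pm\one,\pm m$ are distinct.

\subsection{Colored arcs}

An \emph{arc} is a properly embedded arc $a\subset B^3$ from $-1$ to $1$ that
agrees with the diameter near its ends. Put
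$\pi(a):=\pi_1(B^3\setminus a,\infty)$. The \emph{meridian} $\mu\in\pi(a)$ is
the image of a fixed generator of $\pi_1(S^2\setminus\{\pm1\},\infty)$. The
\emph{longitude} $\lambda\in\pi(a)$ runs in $S^2$ to a point near $-1$, follows
a parallel of $a$, and returns in $S^2$. The parallel is chosen to make
$\lambda$ nullhomologous. Thus $\pi(a)$, $\mu$, $\lambda$ are the usual group,
meridian, and longitude of the knot obtained by closing up $a$.

\begin{defn}[Colored arc]
A \emph{colored arc} is a pair $A=(a,\rho)$, where $a$ is an arc and
$\rho:\pi(a)\to G$ is a homomorphism with $\rho(\mu)=m$. We put
$\ell(A):=\rho(\lambda)$, which commutes with $m$. We write
$(a,\rho)\simeq(a',\rho')$ if there is an isotopy $h_u$ of $B^3$, fixed near the
boundary, with $h_0=\mathrm{Id}$, $h_1(a)=a'$, and $\rho'\circ(h_1)_*=\rho$.
\end{defn}

In a diagram of $a$ seen from above, $\rho$ labels each strand by the image of
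its Wirtinger generator. The labels are conjugates of $m$, hence involutions, so
they do not depend on an orientation. Both end strands are labeled $m$. We use
three operations.
\begin{itemize}
\item The \emph{sum} $AA'$ is formed by joining the two labeled diagrams, with
$A$ on the left. It respects $\simeq$ and is associative up to $\simeq$, and
$\ell(AA')=\ell(A)\ell(A')$.
\item The \emph{reverse} $\overline{A}:=(r(a),\rho\circ r_*)$ is formed by giving
the labeled diagram a half-turn in its plane. The map $r$ inverts the meridian
and the longitude. Since $m=m^{-1}$, the reverse is again a colored arc, and
$\ell(\overline{A})=\ell(A)^{-1}$. Reversing twice gives back $A$, and
$\overline{AA'}=\overline{A'}\,\overline{A}$.
\item If $g\in G$ commutes with $m$, the \emph{conjugate}
$g\cdot A:=(a,g\rho g^{-1})$ is formed by conjugating every label by $g$. This
operation commutes with sums and with reversal.
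\end{itemize}

The usual proof that connected sum is commutative has the following effect on
colorings.

\begin{lem}[Sliding]\label{lem:slide}
For all colored arcs $A$ and $A'$ we have
$AA'\simeq\bigl(\ell(A)\cdot A'\bigr)A$.
\end{lem}

\begin{proof}
Choose a diagram of $A$ with writhe zero. Travel along it from the left end to
the right end, and let $w_1,\dots,w_k$ be the labels of the strands that we pass
under. The Wirtinger formula for the longitude gives $\ell(A)=w_1\cdots w_k$;
exponents are unnecessary because the $w_i$ are involutions.

Shrink $A'$ to a small bead and slide it backwards along $A$ to the left end.
The two strands leaving the bead always have equal labels, and the labels
outside the bead do not change. When the bead passes over a strand, its own
labels do not change either. When it passes under the strand labeled $w_i$, they
are all conjugated by $w_i$. This happens for $i=k,\dots,1$ in turn, so the total
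effect is conjugation by $w_1\cdots w_k$.
\end{proof}

\subsection{The colored arcs $K_s$}

\begin{lem}[One coloring for each involution]\label{lem:Ks}
There are colored arcs $K_s$, indexed by the matrices $s\in\GL_2(\F_3)$ with
$s^2=I$, such that
\[
\ell(K_s)=I\otimes s\qquad\text{and}\qquad
(I\otimes g)\cdot K_s=K_{gsg^{-1}}\quad\text{for all }g\in\GL_2(\F_3).
\]
\end{lem}

\begin{proof}
Let $b$ be an arc whose closure is the torus knot $T_{3,4}$. By
\cite[Proposition 3.28]{BZ},
\[
\pi(b)=\langle x,y\mid x^3=y^4\rangle,\qquad
\mu=xy^{-1},\qquad\lambda=x^3\mu^{-12}.
\]
(Other orientation conventions invert $\mu$ or $\lambda$, which makes no
difference below.) Over $\F_3$, the matrices
\[
X:=-\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
Y:=-\begin{pmatrix}0&1\\1&1\end{pmatrix}
\]
satisfy
\[
X^3=-\begin{pmatrix}1&3\\0&1\end{pmatrix}=-I,\qquad
Y^4=\begin{pmatrix}2&3\\3&5\end{pmatrix}=-I,\qquad X=MY.
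\]
So $x\mapsto X$, $y\mapsto Y$ defines a representation $\kappa$ of $\pi(b)$ with
$\kappa(\mu)=M$ and $\kappa(\lambda)=-I$. There is also the abelian
representation $\alpha$ with $\alpha(\mu)=M$ and $\alpha(\lambda)=I$. Define
\[
\rho_s(\gamma):=\alpha(\gamma)\otimes\frac{I+s}{2}
+\kappa(\gamma)\otimes\frac{I-s}{2}.
\]
This is a homomorphism $\pi(b)\to G$, because $(I\pm s)/2$ are complementary
projections. It sends $\mu$ to $M\otimes I=m$ and $\lambda$ to $I\otimes s$, and
conjugating it by $I\otimes g$ replaces $s$ with $gsg^{-1}$. Take
$K_s:=(b,\rho_s)$.
\end{proof}

\subsection{A colored arc that can be turned around}

\begin{lem}\label{lem:L}
There is a colored arc $L$ with $\ell(L)=-\one$ and $L\simeq\overline{L}$.
\end{lem}

\begin{proof}
The involutions $s:=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$
and $t:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ satisfy
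$tst^{-1}=-s$. Put
\[
J:=K_s\,\overline{K_{-s}},\qquad L:=K_t\,J\,\overline{K_t}.
\]
By Lemma~\ref{lem:Ks} we have $\ell(J)=\ell(\overline{J})=-\one$. This element
is central, so $\ell(L)=-\one$ as well. Moreover,
\[
\ell(K_t)\cdot J=K_{-s}\,\overline{K_s}=\overline{J}
\qquad\text{and}\qquad \ell(\overline{J})\cdot K_t=K_t.
\]
Two applications of Lemma~\ref{lem:slide} now give
\[
L=K_t\,J\,\overline{K_t}\;\simeq\;\overline{J}\,K_t\,\overline{K_t}
\;\simeq\;K_t\,\overline{J}\;\overline{K_t}=\overline{L}.\qedhere
\]
\end{proof}

\subsection{Half-spinning $L$ to form the projective plane $R$}

Write $L=(a,\rho)$. Let $h_u$, $u\in[0,1]$, be an isotopy from $L$ to
$\overline{L}$ that is stationary near $u=0$ and $u=1$. Put
$f_u:=r_{\pi u}\circ h_u$ and $f:=f_1=r\circ h_1$. Every $f_u$ fixes $\infty$,
and by the definitions of $\simeq$ and $\overline{L}$,
\begin{equation}\label{eq:invariant}
f(a)=a,\qquad\rho\circ f_*=\rho.
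\end{equation}
Regard $S^4$ as $\partial(D^2\times B^3)=(S^1\times B^3)\cup(D^2\times S^2)$, and
define
\[
H:=\bigcup_{u\in[0,1]}\{e^{2\pi iu}\}\times f_u(a)\subset S^1\times B^3,\qquad
\Delta:=\{(z^2,z):|z|\leq1\}\subset D^2\times S^2.
\]
Since $f$ exchanges the ends of $a$, the surface $H$ is a M\"obius band. Its
boundary consists of the points $(e^{2\pi iu},\pm e^{\pi iu})$, so it equals the
boundary of the disk $\Delta$. After rounding corners,
\[
R:=H\cup\Delta
\]
is a smooth projective plane in $S^4$.

\begin{rem}[Comparison of the examples]
The map $f$ exchanges the four summands of $L$ in pairs, while the deformation
in \cite{HKMN} permutes its four summands cyclically. We do not claim that the
two projective planes are equivalent.
\end{rem}

\section{The proofs}\label{sec:proofs}

\subsection{The projective plane $R$ is irreducible}

We use the peripheral obstruction in the following form.

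\begin{lem}\label{lem:obstruction}
If $F\subset S^4$ is reducible, then some loop in $\partial N(F)$ is
nullhomotopic in $S^4\setminus F$ and projects to a nonzero class in
$H_1(F;\Z/2)$.
\end{lem}

\begin{proof}
Let $F_0$ be the unknotted summand, and let $U\subset S^4$ be the interior of
the topological $4$-ball on its side of the decomposition. Then
$\pi_1(U\setminus F)\cong\pi_1(S^4\setminus F_0)$ is cyclic. It therefore equals
$H_1(U\setminus F)$, which is generated by any meridian of $U\cap F$, since
$H_1(U)=0$ and $U\cap F$ is connected.

As $F_0$ is not a sphere, $U\cap F$ contains a loop that is nonzero in
$H_1(F;\Z/2)$. The conclusion of the lemma does not depend on the radius of
$N(F)$, so we may assume that the normal disks over this loop lie in $U$. Lift
the loop to $\partial N(F)$, and multiply the lift by a power of the meridian
that makes it trivial in $\pi_1(U\setminus F)$.
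\end{proof}

Let $\lk:\pi_1(S^4\setminus R)\to\Z/2$ denote the mod $2$ linking number with
$R$.

\begin{thm}[The coloring extends]\label{thm:extend}
For a basepoint on $\partial N(R)$, there is a homomorphism
$\phi:\pi_1(S^4\setminus R)\to G$ that sends the meridian to $m$, and sends every
based loop in $\partial N(R)$ lying over the nontrivial element of $\pi_1(R)$ to
$-\one$ or $-m$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:extend}]
Neither $-\one$ nor $-m$ is the identity, so $\partial N(R)$ contains no loop of
the kind described in Lemma~\ref{lem:obstruction}. Hence $R$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extend}]
Write $S^4\setminus R=E_1\cup E_2$, where $E_1:=(S^1\times B^3)\setminus H$ and
$E_2:=(D^2\times S^2)\setminus\Delta$. Identify $B^3$ with $\{1\}\times B^3$. We
begin with the basepoint $(1,\infty)$, and let $\tau$ be the loop
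$S^1\times\{\infty\}$.

\medskip
\noindent\textbf{Step 1} (Define $\phi$)\textbf{.}
The space $E_1$ is the mapping torus of $f$ on $B^3\setminus a$, so
\[
\pi_1(E_1)=\bigl\langle\pi(a),\tau\bigm|
\tau^{-1}\gamma\tau=f_*(\gamma)\text{ for all }\gamma\in\pi(a)\bigr\rangle.
\]
By \eqref{eq:invariant}, we can extend $\rho$ to $\pi_1(E_1)$ by sending $\tau$
to $\one$. On $\pi_1(E_2)$ we use the homomorphism
$\gamma\mapsto m^{\lk(\gamma)}$. It too sends $\mu$ to $m$, and it sends $\tau$
to $\one$ because $\tau$ bounds the disk $D^2\times\{\infty\}\subset E_2$.

The intersection $E_1\cap E_2$ is the mapping torus of $r$ on
$S^2\setminus\{\pm1\}$, so it is connected and its group is generated by $\mu$
and $\tau$. The two homomorphisms therefore agree on it. By Seifert--van Kampen
they combine to a homomorphism $\phi$, with $\phi(\mu)=m$ and
$\phi(\lambda)=\ell(L)=-\one$.

\medskip
\noindent\textbf{Step 2} (Evaluate $\phi$ on $\partial N(R)$)\textbf{.}
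Take $N(R)$ to be a union of tubular neighborhoods of $H$ in $S^1\times B^3$ and
of $\Delta$ in $D^2\times S^2$, with the parallel of $a$ used in $\lambda$ lying
on $\partial N(R)$. Move the basepoint along $\lambda$ to the start of this
parallel. Close up the parallel by a path in the normal circle bundle of $\Delta$
to get a loop $c$ in $\partial N(R)$.

The closing path lies in $E_2$, and so does the part of $\lambda$ outside the
parallel. Hence $c=\lambda\eta$ for a loop $\eta$ in $E_2$, and
$\phi(c)\in\{-\one,-m\}$. In particular $c\notin\langle\mu\rangle$. Since
$\partial N(R)\to R$ is a circle bundle with fiber $\mu$, the kernel of
$\pi_1(\partial N(R))\to\pi_1(R)\cong\Z/2$ is $\langle\mu\rangle$. So the
elements lying over the nontrivial element of $\pi_1(R)$ are the $c\mu^j$, and
$\phi$ sends each of them to $-\one$ or $-m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:peripheral}]
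In $\pi_1(S^4\setminus R)$ we have $\tau^{-1}\mu\tau=f_*(\mu)=\mu^{-1}$ and
$\tau=1$, so $\mu^2=1$. As $\langle\mu\rangle$ has index two in
$\pi_1(\partial N(R))$, the peripheral subgroup has at most four elements. By
Theorem~\ref{thm:extend} it maps onto $\{\pm\one,\pm m\}\cong(\Z/2)^2$.
\end{proof}

\subsection{Irreducible Klein bottles and surfaces of higher genus}

\begin{proof}[Proof of Theorem~\ref{thm:sums}]
Let $F:=R_1\#\cdots\#R_n$, where each $R_i$ is $R$ or its mirror image. The
normal Euler number of $R$ is $\pm2$ by \cite{Massey}. Normal Euler numbers add
under connected sum and change sign under mirroring, so we obtain every value of
$e$ in the statement. It remains to show that $F$ is irreducible.

By Seifert--van Kampen, $\pi_1(S^4\setminus F)$ is the free product of the groups
$\pi_1(S^4\setminus R_i)$ with their meridians identified to a single element
$\mu$. The group $\pi_1(\partial N(F))$ is generated by $\mu$ and lifts
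$c_1,\dots,c_n$ of the cores of the $n$ M\"obius bands of $F$. Here $c_i$ is
represented in the $i$th factor by a loop in $\partial N(R_i)$ lying over the
nontrivial element of $\pi_1(R_i)$.

Suppose that $\gamma\in\pi_1(\partial N(F))$ projects to a nonzero class in
$H_1(F;\Z/2)$. Written as a word in these generators, it contains some $c_i$ with
odd total exponent. Define $\phi_i:\pi_1(S^4\setminus F)\to G$ to be the
homomorphism $\phi$ of Theorem~\ref{thm:extend} on the $i$th factor and $m^{\lk}$
on the other factors. These all send $\mu$ to $m$, so $\phi_i$ is well defined.
It sends $c_i$ into $\{-\one,-m\}$ and all the other generators into
$\{\one,m\}$. Hence $\phi_i(\gamma)\in\{-\one,-m\}$, and $\gamma$ is essential in
$S^4\setminus F$. By Lemma~\ref{lem:obstruction}, $F$ is irreducible.
\end{proof}

\end{document}
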